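\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Exp{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\1{{\mathbf 1}}
\def\0{{\mathbf 0}}
\def\be{{\mathbf e}}
\def\bx{{\mathbf x}}
\def\bu{{\mathbf u}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\toas}{\stackrel{{\rm a.s.}}{\longrightarrow}}

\title{A short proof of the strong law for random walk with barycentric self-interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a random walk $X_n$ in $\R^d$ whose mean step is approximately
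$\rho \|\bx\|^{-\beta} \hat\bx$, where $\bx = X_n - G_n$ is its displacement from the
centre of mass $G_n$ of its past. Comets, Menshikov, Volkov and Wade proved that if
$\beta \in [0,1)$ and $\rho>0$, then $n^{-1/(1+\beta)} X_n$ converges almost surely to a
random vector of explicit length. We give a short, self-contained proof under the same
hypotheses. It writes $n^{-1}\|X_n - G_n\|^{1+\beta}$, up to a vanishing error, as a
weighted average of uniformly positive drifts. This one formula gives both transience
and the exact rate of escape, with no stopping times and no stochastic approximation.
We also recover the recurrence classification of $X_n - G_n$ for all $\beta \geq 0$.
\end{abstract}

\smallskip
\noindent
{\em Keywords:} Self-interacting random walk; centre of mass; law of large numbers;
limiting direction; Lamperti's problem; Lyapunov function.

\noindent
{\em AMS 2020 Subject Classifications:} 60F15 (Primary) 60G42; 60J05 (Secondary)

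\section{Introduction}
\label{sec:intro}

We revisit the self-interacting random walk that Comets, Menshikov, Volkov and Wade
\cite{cmvw} proposed as a model of a polymer in solution. It is a process
$(X_n)_{n \in \N}$ in $\R^d$, where $\N := \{1,2,\ldots\}$, that feels its past through
the centre of mass
\begin{equation}
\label{com}
G_n := \frac{1}{n} \sum_{i=1}^n X_i .
\end{equation}
When the distance $Z_n := \| X_n - G_n \|$ is large, the walk drifts away from $G_n$ at
rate about $\rho Z_n^{-\beta}$. The main theorem of \cite{cmvw} says that for
$\beta \in [0,1)$ and $\rho >0$ the walk has a limiting direction, and that $\|X_n\|$ is
asymptotic to an explicit multiple of $n^{1/(1+\beta)}$. Our purpose is to give a simpler
proof of that theorem.

The difficulty lies in the growth of $Z_n$, whose drift is roughly
$\rho Z_n^{-\beta} - Z_n/n$. Without the second term this is Lamperti's problem
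\cite{lamp1,lamp2}, treated in the monographs \cite{mpw,dkw}; for laws of large numbers
in that setting see \cite{kkr,superlamp}. Other drifts that depend on both time and
position are studied in \cite{mv2,cmsw}.

The only earlier proof of the theorem that we know is the original one, which finds the
growth of $Z_n$ in four stages. (We use the numbering of the arXiv version of \cite{cmvw}.)
A Borel--Cantelli argument over blocks of steps shows that $Z_n$ is unbounded (Lemma 4.4).
A stopped, time-dependent supermartingale improves this to $Z_n \to \infty$
(Theorems 5.2 and 5.3). A stochastic approximation lemma, proved by an analysis of
successive crossings (Lemma 5.1), then shows that $n/Z_n^{1+\beta}$ converges to one of two
values. Finally, an upper bound from \cite{superlamp} excludes one of them.

We replace all four stages by the formula
\begin{equation}
\label{key0}
\frac{Z_n^p}{n} = \frac{1}{n^{p+1}} \sum_{k=1}^{n-1} k^p m_k + o(1), \quad \text{a.s.},
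\qquad p := 1+\beta .
\end{equation}
Here $m_k$ is the drift of a function $f$ of the distance, computed with the centre of mass
held fixed, and $f(x) = x^p$ for large $x$. Thus $m_k$ is close to $p\rho$ when $Z_k$ is
large. The point is that (\ref{key0}) holds however $f$ is chosen on a bounded interval,
and that a suitable choice bounds $m_k$ below by a positive constant {\em everywhere}. We
may then use (\ref{key0}) twice. The lower bound on $m_k$ gives $Z_n \to \infty$. Hence
$m_k \to p\rho$, and so $Z_n^p/n \to p\rho/(p+1)$.

Several ingredients are borrowed. Doob's decomposition of the $(1+\beta)$th power is the
method of Menshikov and Wade \cite{superlamp} for Lamperti's problem. The weights $k^p$ are
an integrating factor; linear versions of this appear in \cite[Remark 1.1]{cmvw} and, for
diffusions, in \cite{ck}. Our choice of $f$ is an instance of the classical exponential
barrier, familiar from the maximum principle for elliptic equations \cite[Chapter 3]{gt}.
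The passage from the growth of $Z_n$ to the limiting direction is a condensed form of
\cite[Section 6.2]{cmvw}. Our contribution is to combine the first three of these so that
the law of large numbers needs no prior knowledge of transience, or even of unboundedness.

\section{The model and main results}
\label{sec:model}

\subsection{Definitions and assumptions}

Let $d \in \N$, and let $(X_n)_{n\in\N}$ be an $\R^d$-valued process adapted to a filtration
$(\F_n)_{n \in \N}$, with $X_1$ non-random. Write $\Pr_n$ and $\Exp_n$ for probability and
expectation given $\F_n$. With $G_n$ as in (\ref{com}), put
\[ \Delta_n := X_{n+1} - X_n, \qquad Y_n := X_n - G_n, \qquad Z_n := \| Y_n \| . \]
Let $\hat \bx := \bx / \| \bx \|$ for $\bx \neq \0$, and let $\hat\0$ be any fixed unit vector.
As in \cite{cmvw}, estimates stated `as $Z_n \to \infty$' are uniform: the error is a.s.\
bounded by a non-random function of $Z_n$, of the stated order, that does not depend on $n$.
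The letter $C$ denotes finite non-random constants, which may change from line to line.

The hypotheses are those of \cite{cmvw}; no Markov property is required.

\begin{itemize}
\item[(A1)] There exist $B<\infty$, $\eps_0 >0$, $\rho \in \R$ and $\beta \geq 0$ such that,
for each $n \in \N$ and each unit vector $\be$, a.s.,
\begin{gather}
\label{bound}
\| \Delta_n \| \leq B; \\
\label{drift}
\Exp_n [ \Delta_n ] = \rho Z_n^{-\beta} \hat Y_n + O ( Z_n^{-\beta} (\log Z_n)^{-2} ),
\quad \text{as } Z_n \to \infty; \\
\label{ue}
\Pr_n [ \Delta_n \cdot \be \geq \eps_0 ] \geq \eps_0 .
\end{gather}
\item[(A2)] For some $\sigma^2 \in (0,\infty)$, we have
$\Exp_n [ \Delta_n \Delta_n^{\top} ] = \sigma^2 I + o ( 1/\log Z_n )$ as $Z_n \to \infty$,
where $I$ is the identity matrix.
\end{itemize}

We call $X_n - G_n$ {\em transient} if $\Pr [ Z_n \to \infty ] = 1$ and {\em recurrent} if
$\Pr [ Z_n \to \infty ] = 0$.

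\subsection{Results on the walk}

Both theorems below are due to Comets, Menshikov, Volkov and Wade, and carry the same
numbers as in \cite{cmvw}. We include the first because it takes little extra work.

\begin{theo}
\label{ythm}
Assume (A1) and (A2), with $\beta \geq 1$.
\begin{itemize}
\item[(i)] For $\beta =1$, the process $X_n - G_n$ is transient if $\rho > (2-d)\sigma^2/2$,
and recurrent otherwise.
\item[(ii)] For $\beta >1$, it is transient if $d \geq 3$, and recurrent otherwise.
\end{itemize}
\end{theo}

The second is the main theorem. For $\rho>0$ let
\begin{equation}
\label{elldef}
\ell := \left( \frac{\rho (1+\beta)}{2+\beta} \right)^{1/(1+\beta)} .
\end{equation}

\begin{theo}
\label{dirthm}
Assume (A1), with $\beta \in [0,1)$. If $\rho<0$, then $X_n - G_n$ is recurrent. If
$\rho >0$, then $X_n - G_n$ is transient and, for some random unit vector $\bu$,
\[ n^{-1/(1+\beta)} X_n \toas (2+\beta) \ell \bu, \qquad
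   n^{-1/(1+\beta)} G_n \toas (1+\beta) \ell \bu . \]
\end{theo}

\subsection{Tools and paper outline}

The proof of Theorem \ref{dirthm} quotes two textbook facts.
\begin{itemize}
\item[(F1)] A square-integrable martingale $M_n$ converges a.s.\ to a finite limit on the event
$\{ \sum_n \Exp_n [ (M_{n+1} - M_n)^2 ] < \infty \}$ \cite[Theorem 5.4.9]{durrett}.
\item[(F2)] (Kronecker's lemma.) If $0 < b_n \uparrow \infty$ and $\sum_k x_k / b_k$ converges,
then $b_n^{-1} \sum_{k \leq n} x_k \to 0$.
\end{itemize}
For Theorem \ref{ythm} we also use the following.
\begin{itemize}
\item[(F3)] A martingale $M_n$ with uniformly bounded increments has
$\Pr [ M_n \to +\infty ] = 0$ \cite[Theorem 5.3.1]{durrett}.
\end{itemize}

Section \ref{prelim} describes one step of $Z_n$. Section \ref{1dproc} constructs $f$ and
proves the law of large numbers for $Z_n$, and Section \ref{direction} completes the proof of
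Theorem \ref{dirthm}. Section \ref{recprf}, which is not needed for the main theorem, proves
Theorem \ref{ythm}. We work directly from (A1), and so neither use nor reprove the auxiliary
results of \cite[Section 5]{cmvw} on more general half-line processes.

\section{Properties of the increments}
\label{prelim}

Rearranging $(n+1) G_{n+1} = n G_n + X_{n+1}$ gives, as in \cite[Lemma 4.1]{cmvw},
\begin{equation}
\label{yeq}
Y_{n+1} = \frac{n}{n+1} ( Y_n + \Delta_n ), \qquad G_{n+1} - G_n = \frac{Y_{n+1}}{n} .
\end{equation}
So a step of $Z_n$ consists of a jump followed by a contraction:
\begin{equation}
\label{zeq}
Z_1 = 0, \qquad Z_{n+1} = \frac{n}{n+1} ( Z_n + D_n ), \qquad
\text{where } D_n := \| Y_n + \Delta_n \| - \| Y_n \| .
\end{equation}

\begin{lm}
\label{inc}
Assume (A1). Then, a.s., $|D_n| \leq B$ and $\Pr_n [ D_n \geq \eps_0 ] \geq \eps_0$. If
$\beta <1$, then $\Exp_n [ D_n ] = (\rho + o(1)) Z_n^{-\beta}$ as $Z_n \to \infty$.
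\end{lm}

\begin{proof}
The first claim follows from (\ref{bound}). The second follows from
$D_n \geq \Delta_n \cdot \hat Y_n$ and (\ref{ue}) with $\be = \hat Y_n$. (To extend (\ref{ue})
to an $\F_n$-measurable $\be$, approximate it by finitely-valued unit vectors and use the
reverse Fatou lemma.) For the third, expand $(Z_n + D_n)^2 = \| Y_n + \Delta_n \|^2$ to get
\begin{equation}
\label{square}
2 Z_n D_n + D_n^2 = 2 Y_n \cdot \Delta_n + \| \Delta_n \|^2 .
\end{equation}
Thus $D_n = \Delta_n \cdot \hat Y_n + O (Z_n^{-1})$, and we apply (\ref{drift}).
\end{proof}

In particular $Z_n \leq Bn$, so all the expectations below are finite.

\section{Law of large numbers for the distance to the centre of mass}
\label{1dproc}

\subsection{Modifying a Lyapunov function on a bounded interval}

For a continuous function $h$ on $[0,\infty)$, denote the drift due to the jump alone by
\[ \cL_n h := \Exp_n [ h ( Z_n + D_n ) - h (Z_n) ] . \]
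Condition (\ref{drift}) says nothing about the drift when $Z_n$ is small. The next lemma
makes up for this.

\begin{lm}
\label{patch}
Assume (A1). Let $h \in C^1 [0,\infty)$ be strictly increasing, and let $r>0$ be such that
$\cL_n h \geq 0$ on $\{ Z_n > r \}$ for all $n$. Then there exist $c>0$ and
$f \in C^1[0,\infty)$, with $0 \leq f' \leq h'$ everywhere and $f = h$ on $[r+B,\infty)$,
such that for all $n$, a.s.,
\[ \cL_n f \geq c \ \text{ on } \{ Z_n \leq r \}, \qquad
   \cL_n f \geq c \, \cL_n h \ \text{ on } \{ Z_n > r \} . \]
\end{lm}

\begin{proof}
Let $\eta := \min_{0 \leq x \leq r} ( h(x+\eps_0) - h(x) ) >0$, and take $\lambda>0$ so large
that $\eps_0 e^{\lambda \eta} \geq 1 + \lambda$. With $K := h(r+B)$, define
\[ \psi (s) := \begin{cases} K + \lambda^{-1} ( e^{\lambda (s-K)} - 1 ) & \text{if } s \leq K, \\
 s & \text{if } s \geq K. \end{cases} \]
Then $\psi$ is convex and $C^1$, with $0 < \psi' \leq 1$. Set $f := \psi \circ h$ and
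$c := \psi' ( h(0) )$. On $\{ Z_n > r\}$, convexity gives
$\cL_n f \geq \psi' ( h(Z_n) ) \cL_n h \geq c \, \cL_n h$. On $\{ Z_n \leq r \}$, both $h(Z_n)$
and $h(Z_n + D_n)$ are at most $K$, so by Lemma \ref{inc},
\[ \cL_n f = \psi' ( h (Z_n) ) \,
 \frac{ \Exp_n [ e^{\lambda ( h(Z_n + D_n) - h(Z_n) )} ] - 1}{\lambda}
 \geq c \, \frac{\eps_0 e^{\lambda \eta} - 1}{\lambda} \geq c . \qedhere \]
\end{proof}

\subsection{The supercritical case: $\beta \in [0,1)$}

\begin{proposition}
\label{lln}
Assume (A1), with $\beta \in [0,1)$. If $\rho>0$, then $n^{-1/(1+\beta)} Z_n \to \ell$ a.s.
If $\rho <0$, then $\Pr [ Z_n \to \infty ] = 0$.
\end{proposition}

\begin{proof}
Let $p := 1+\beta$ and $h(x) := x^p$. By Taylor's formula and Lemma \ref{inc},
\[ \cL_n h = p Z_n^\beta \, \Exp_n [ D_n ] + O ( Z_n^{\beta-1} ) = p \rho + o(1),
 \quad \text{as } Z_n \to \infty . \]
If $\rho <0$, let $f := h$. If $\rho>0$, choose $r$ so that $\cL_n h \geq p\rho/2$ on
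$\{Z_n > r\}$, and take $f$ from Lemma \ref{patch}. In both cases $f(x) = x^p$ for large $x$,
and $0 \leq f' \leq h'$. Put
\[ \xi_n := f (Z_n + D_n) - f(Z_n), \qquad m_n := \Exp_n [ \xi_n ] = \cL_n f . \]
Then $|\xi_n| \leq pB (Z_n + B)^\beta$, and $m_n = p\rho + o(1)$ as $Z_n \to \infty$. These two
facts imply that $|m_n| \leq C$. If $\rho >0$, Lemma \ref{patch} also gives a constant $c_0>0$
with $m_n \geq c_0$ for all $n$.

To deal with the contraction in (\ref{zeq}), note that
\[ | t^p f(x) - f(tx) | \leq C (t-1), \qquad x \geq 0, \ 1 \leq t \leq 2 . \]
Indeed, the difference is zero for large $x$, while for bounded $x$ it vanishes at $t=1$ and
has bounded derivative in $t$. Take $x = Z_{k+1}$ and $t = (k+1)/k$, so that
$tx = Z_k + D_k$, and multiply by $k^p$. This gives
\[ \bigl| (k+1)^p f (Z_{k+1}) - k^p f(Z_k) - k^p \xi_k \bigr| \leq C k^{p-1} . \]
Sum over $k<n$ and divide by $n^p$. Since $f - h$ is bounded, we obtain
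\begin{equation}
\label{sum}
\Bigl| Z_n^p - \frac{1}{n^p} \sum_{k=1}^{n-1} k^p \xi_k \Bigr| \leq C .
\end{equation}

Next we replace $\xi_k$ by $m_k$. Taking expectations in (\ref{sum}) shows that
$\Exp [ Z_n^p ] \leq Cn$. Since $2\beta < p$, Jensen's inequality gives
$\Exp [ \xi_k^2 ] \leq C k^{2\beta/p}$, and hence $\sum_k k^{-2} \Exp [ \xi_k^2 ] < \infty$.
By (F1), the series $\sum_k (\xi_k - m_k)/k$ converges a.s. By (F2) with $b_k = k^{p+1}$, it
follows that $\sum_{k<n} k^p (\xi_k - m_k) = o (n^{p+1})$ a.s. So (\ref{sum}) becomes
\begin{equation}
\label{key}
\frac{Z_n^p}{n} = \frac{1}{n^{p+1}} \sum_{k=1}^{n-1} k^p m_k + o(1),
\quad \text{a.s., as } n \to \infty .
\end{equation}

Recall that $n^{-p-1} \sum_{k<n} k^p \to 1/(p+1)$. On the event $\{ Z_n \to \infty \}$ we have
$m_k \to p\rho$, and so (\ref{key}) yields
\begin{equation}
\label{limit}
\frac{Z_n^p}{n} \to \frac{p \rho}{p+1}, \quad \text{a.s.\ on } \{ Z_n \to \infty \} .
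\end{equation}
If $\rho<0$ this limit is negative, so the event has probability $0$. If $\rho>0$, then
(\ref{key}) and $m_k \geq c_0$ give $\liminf_{n \to \infty} Z_n^p/n \geq c_0/(p+1)$ a.s., so
the event has probability $1$. The limit in (\ref{limit}) is then $\ell^p$, by (\ref{elldef}).
\end{proof}

\section{Proofs of the main theorems}
\label{proofs}

\subsection{Limiting direction: Proof of Theorem \ref{dirthm}}
\label{direction}

\begin{proof}[Proof of Theorem \ref{dirthm}.]
Proposition \ref{lln} gives the recurrence and transience statements. Let $\rho >0$ and
$p = 1+\beta<2$, and put $\theta_n := \hat Y_{n+1} - \hat Y_n$. By (\ref{yeq}),
$\hat Y_{n+1}$ is the direction of $Y_n + \Delta_n$. The map $\bx \mapsto \hat\bx$ has second
derivatives of order $\|\bx\|^{-2}$, so Taylor's formula gives
\[ \theta_n = Z_n^{-1} \bigl( \Delta_n - ( \Delta_n \cdot \hat Y_n ) \hat Y_n \bigr)
 + O ( Z_n^{-2} ), \quad \text{as } Z_n \to \infty . \]
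The leading term in (\ref{drift}) is parallel to $\hat Y_n$, so it cancels when we take
conditional expectations. Hence
\[ \| \Exp_n [ \theta_n ] \| = O ( Z_n^{-p} (\log Z_n)^{-2} ), \qquad
   \Exp_n [ \| \theta_n \|^2 ] = O ( Z_n^{-2} ) . \]
By Proposition \ref{lln}, these are a.s.\ $O ( n^{-1} (\log n)^{-2} )$ and $O (n^{-2/p})$
respectively, and both are summable. So $\sum_n \Exp_n [\theta_n]$ converges a.s., as does
$\sum_n ( \theta_n - \Exp_n [\theta_n] )$, by (F1) in each coordinate. Therefore $\hat Y_n$
converges a.s.\ to a unit vector $\bu$, and $n^{-1/p} Y_n \to \ell \bu$. By (\ref{yeq}), a.s.,
\[ G_n = X_1 + \sum_{k=1}^{n-1} \frac{Y_{k+1}}{k}
 = X_1 + \sum_{k=1}^{n-1} ( \ell \bu + o(1) ) k^{(1/p)-1} = ( p \ell \bu + o(1) ) n^{1/p} . \]
Adding $Y_n$ gives $n^{-1/p} X_n \to (p+1) \ell \bu$ a.s.
\end{proof}

\subsection{Recurrence classification: Proof of Theorem \ref{ythm}}
\label{recprf}

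The recurrence argument below is that of \cite[Theorem 5.1]{cmvw}, in the tradition of
\cite{lamp1}. For transience we use the standard device of summing the drift of a bounded
function. Lemma \ref{patch} lets us do so with no stopping, and with no separate proof that
$Z_n$ is unbounded. The contraction is handled by comparing $Z_n^2$ with $n$, as in
\cite[Theorem 5.2]{cmvw}.

\begin{proof}[Proof of Theorem \ref{ythm}.]
Let $\kappa := 2 \rho \1_{\{\beta=1\}} + (d-2) \sigma^2$. We must prove recurrence for
$\kappa \leq 0$ and transience for $\kappa >0$. Since
$D_n = \Delta_n \cdot \hat Y_n + O(Z_n^{-1})$, (A2) gives the first of the estimates
\begin{equation}
\label{moments}
\Exp_n [ D_n^2 ] = \sigma^2 + o ( 1/\log Z_n ), \qquad
2 Z_n \Exp_n [ D_n ] = \kappa + \sigma^2 + o ( 1/\log Z_n ),
\end{equation}
as $Z_n \to \infty$. The second then follows from (\ref{square}), (\ref{drift}) and (A2).

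Suppose that $\kappa \leq 0$, and let $h(x) := \log \log \max \{ x, e \}$. By Taylor's formula
and (\ref{moments}),
\[ \cL_n h = \frac{1}{2 Z_n^2 \log Z_n} \left( \kappa - \frac{\sigma^2 + o(1)}{\log Z_n} \right), \]
which is negative for large $Z_n$. As $h$ is non-decreasing, $h(Z_{k+1}) \leq h(Z_k + D_k)$, and so
\[ h(Z_n) \leq \sum_{k=1}^{n-1} \bigl( h(Z_k + D_k) - h(Z_k) \bigr)
 = M_n + \sum_{k=1}^{n-1} \cL_k h , \]
where $M_n$ is a martingale with uniformly bounded increments. On $\{ Z_n \to \infty \}$ the
last sum is bounded above, so $M_n \to +\infty$. By (F3), this event has probability $0$.

Suppose that $\kappa >0$. Fix $\delta \in (0, \kappa/\sigma^2)$, and let
$h(x) := - (1+x)^{-\delta}$ and $V_n := (1+Z_n)^{-1}$. Now Taylor's formula and
(\ref{moments}) give
\[ \cL_n h = \frac{\delta}{2} ( \kappa - \delta \sigma^2 + o(1) ) V_n^{2+\delta},
 \quad \text{as } Z_n \to \infty . \]
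So Lemma \ref{patch} provides $a>0$ and a bounded $f$, with $0 \leq f' \leq h'$, such that
$\cL_n f \geq 2a V_n^{2+\delta}$ a.s.\ for all $n$. Since $Z_n + D_n = (1 + 1/n) Z_{n+1}$ and
$h'$ is decreasing,
\[ f (Z_n + D_n) - f(Z_{n+1}) \leq \frac{Z_{n+1}}{n} h' (Z_{n+1})
 \leq \frac{\delta}{n} V_{n+1}^\delta \leq a V_{n+1}^{2+\delta} + C n^{-1-\delta/2} . \]
For the last step, consider separately the cases $a V_{n+1}^2 \geq \delta/n$ and
$a V_{n+1}^2 < \delta/n$. Therefore
\[ \Exp [ f(Z_{n+1}) - f(Z_n) ] \geq 2a \Exp [ V_n^{2+\delta} ] - a \Exp [ V_{n+1}^{2+\delta} ]
 - C n^{-1-\delta/2} . \]
Summing over $n$, and using that $f$ is bounded and $V_n \leq 1$, we get
$\sum_n \Exp [ V_n^{2+\delta} ] < \infty$. Hence $V_n \to 0$ a.s., that is, $Z_n \to \infty$ a.s.
\end{proof}

\end{document}
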